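\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand\dd{\mathrm{d}}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\out{\mathrm{out}}
\newcommand\inn{\mathrm{in}}
\newcommand\step[1]{\medskip\noindent\textbf{Step #1.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Spreading speed and asymptotic shape for a hyperbolic Keller--Segel equation in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the expansion of a cell colony in $\R^d$, $d\ge2$, under cell-cell repulsion and logistic growth. When the repulsion is weak or strong, we prove that every compactly supported solution, with no assumption of symmetry or regularity, takes the shape of a ball that expands at the speed of the one-dimensional sharp discontinuous traveling wave. The colony lags behind the wave by a distance of exact order $\log t$, and its radial rearrangement approaches the discontinuous profile in time average. For all values of the parameters, we prove that no colony gains mass more slowly than this ball, and that radial colonies spread exactly at the speed of the wave. The proofs replace pointwise comparison by two monotone functionals built from an adjoint state of the wave.
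\end{abstract}

\section{Introduction}

The subject of this article is the large-time behavior of the system
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu-\chi\,\mathrm{div}(u\nabla p)=u(1-u),\\
-\sigma^2\Delta p+p=u,
\end{cases}\qquad t>0,\ x\in\R^d,
\end{equation}
with $d\ge 2$ and a compactly supported initial condition $u_0$. Here $u$ is a density of cells, which divide at a logistic rate and move down the gradient of the pressure $p$ that they generate. The constant $\chi>0$ measures their response and $\sigma>0$ is the range of the interaction.

Fu, Griette and Magal \cite{FGM20} used a two-species version of \eqref{eq:main} to describe cancer cells in a Petri dish. In simulations, an isolated islet looks like a disk whose radius grows at a constant speed (see the introduction of \cite{GMZ}). To explain this, the same authors reduced the problem to the real line. In \cite{FGM21} they constructed a sharp traveling wave, which jumps to zero at its front, when $\hat\chi:=\chi/\sigma^2$ is below a threshold close to $1$. Griette, Henderson and Turanova \cite{GHT} removed this restriction, and Griette, Magal and Zhao \cite{GMZ} found faster waves with continuous profiles. All these waves are one-dimensional. To our knowledge, it was not known in any dimension $d\geq2$, for any value of the parameters, whether the sharp wave gives the speed of a colony.

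The formal limit $\sigma\to0$ is a porous medium equation with logistic source, whose sharp wave was found by Aronson \cite{Aro}. For that equation Du, Quir\'os and Zhou \cite{DQZ} located the front in $\R^d$, including its logarithmic delay. Berestycki and Mellet \cite{BM} recently obtained the spreading speed in $\R^d$ for another model of congested colonies. Both works rely on a comparison principle. For equations with non-local advection, we refer to Hamel and Henderson \cite{HH} for bounds on the speed in one dimension, and to Liu, Tang, Wang and Zhou \cite{LTWZ} for radial solutions of a related free boundary model.

Pointwise comparison is not available for \eqref{eq:main}. The gradient of the kernel of $(1-\sigma^2\Delta)^{-1}$ is more singular than the kernel itself when $d\ge2$. A small hole just ahead of a cell therefore accelerates the cell much more than it lowers the pressure on it, and lets it overtake the wave. Moreover the equation has no smoothing effect: holes never close completely, and the boundary of the colony need not be regular.

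We use two integral functionals instead. The first has a concave integrand and gives a lower bound by rearrangement. It is in the spirit of the variational principle of Benguria and Depassier \cite{BD}. The second is an exponential moment of a nonlinear function of $u$ and gives the upper bound. Its dissipation is a non-local form with a sign-changing kernel, whose negative part we reroute through its positive part. This idea comes from the comparison of Markov chains by paths \cite{DS}.

Section \ref{sec:results} states the results. Section \ref{sec:wave} constructs the adjoint state. Sections \ref{sec:lower} and \ref{sec:upper} treat the two functionals, and Section \ref{sec:spread} derives the spreading properties. Estimates on the wave and the existence of solutions are in the Appendix.

\section{Main results and comments}\label{sec:results}

Dividing $x$ by $\sigma$, we assume that $\sigma=1$ and $\chi=k:=\hat\chi$. Speeds in the original variables are obtained by multiplying by $\sigma$. We write $f(u)=u(1-u)$, $\rho(z)=\frac12e^{-|z|}$ and $x=(x_1,x')$, and $B_r$ is the ball of radius $r$ centered at $0$. The pressure is $p=K\star u$, where $K$ is the Green function of $1-\Delta$. It is radially decreasing and satisfies the classical bounds
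\begin{equation}\label{eq:K}
\begin{gathered}
\int K(x)\,\dd x'=\int|\partial_1K(x)|\,\dd x'=\rho(x_1),\qquad K\le|\nabla K|\le C(1+|x|^{-1})K,\\
K\ge C^{-1}e^{-1.1|x|},\qquad |\nabla K|\le C|x|^{1-d}e^{-0.9|x|}.
\end{gathered}
\end{equation}
If $0\le u\le1$, the velocity $v=-k\nabla p$ is log-Lipschitz, $|v|\le k/2$ and $\mathrm{div}\,v=k(u-p)$. We use the notion of solution of \cite{FGM21}.

\begin{defn}[Integrated solutions]
A function $u\in C([0,\infty);L^1(\R^d))$ with $0\le u\le1$ is a \emph{solution} if $u(0)=u_0$ and, along almost every trajectory of the flow $h(t,x)$ of $v$,
\begin{equation}\label{eq:char}
\frac{\dd}{\dd t}u=u\bigl(1+kp-(1+k)u\bigr).
\end{equation}
\end{defn}

\begin{assumption}[Initial condition]\label{as:init}
The function $u_0$ is measurable, compactly supported and not almost everywhere zero, and $0\le u_0\le1$.
\end{assumption}

Under this assumption a solution exists, and it can be chosen radial if $u_0$ is radial (Appendix \ref{app:ex}). Our results apply to every solution. We recall the existence of the sharp wave.

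\begin{thm}[Sharp wave, {\cite{FGM21} and \cite[Proposition 2.3, Theorem 2.6]{GHT}}]\label{thm:wave}
For every $k>0$ there are $c>0$ and a nonincreasing function $U$, with $U(-\infty)=1$ and $U=0$ on $[0,\infty)$, that have the following properties. Let $P=\rho\star U$. Then $c+kP'$ vanishes at $0$ and only there, $U$ is smooth on $(-\infty,0)$, and
\[
-(c+kP')U'=U\bigl(1+kP-(1+k)U\bigr)\ \text{ on }(-\infty,0),\qquad U_*:=U(0^-)=\frac{1+kP(0)}{1+k}.
\]
\end{thm}

We fix such a wave. It is strictly decreasing on $(-\infty,0)$, as shown in Section \ref{sec:wave}. The position of the level $s$ in the wave is
\[
X(s)=U^{-1}(s)\ \text{ for }U_*<s<1,\qquad X(s)=0\ \text{ for }0\le s\le U_*.
\]
For a solution $u$, let $R_s(t)$ be the radius of the ball that has the same volume as $\{u(t)>s\}$. The quantity
\[
\mathcal X(t)=\int_0^1e^{X(s)}\min\bigl(1,|R_s(t)-R_{U_*}(t)-X(s)|^2\bigr)\dd s
\]
measures the distance from the radial rearrangement of $u(t)$ to a translate of $U$.

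\begin{assumption}[Weak or strong repulsion]\label{as:k}
Either $k\le k_d$ or $k\ge1/k_d$, where $k_d\in(0,1)$ is the constant of Proposition \ref{prop:mono}. It depends only on $d$.
\end{assumption}

\begin{thm}[Spreading speed and shape]\label{thm:main}
Let $d\ge2$ and let Assumptions \ref{as:init} and \ref{as:k} hold. For every solution $u$ there is $C>0$ such that, for all large $t$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $u(t,x)=0$ for almost every $|x|\ge ct+C$;
\item the delay is of exact order $\log t$:
\[
|B_{ct-C\log t}|\le\int u(t,x)\,\dd x\le|\{u(t)>0\}|\le|B_{ct-C^{-1}\log t}|;
\]
\item for every $c'<c$, $\displaystyle\sup_{|x|\le c't}\int_{|y-x|<1}(1-u(t,y))\,\dd y\to0$ as $t\to\infty$;
\item $\displaystyle\int_0^t\mathcal X(t')\,\dd t'\le C\log t$.
\end{enumerate}
\end{thm}

By (i) and (ii), $u(t,t\,\cdot)\to\one_{B_c}$ in $L^1(\R^d)$ at the rate $\log t/t$. The local average in (iii) is needed because an empty region of $u_0$ is carried along by the flow and stays empty. Item (iv) shows that the jump of the wave appears in the colony: the radii of all levels below $U_*$ merge in time average.

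The next two results need no condition on the parameters.

\begin{thm}[Lower bound for all parameters]\label{thm:lower}
Let $d\ge2$, $k>0$ and let Assumption \ref{as:init} hold. For every solution there is $C>0$ such that $\int u(t,x)\,\dd x\ge|B_{ct-C\log t}|$ for all large $t$.
\end{thm}

\begin{thm}[Radial colonies]\label{thm:radial}
Let $d\ge2$, $k>0$ and let Assumption \ref{as:init} hold. Every radial solution is supported in $B_{ct+C\log t}$ for some $C>0$ and all large $t$, and satisfies items {\rm(iii)} and {\rm(iv)} of Theorem \ref{thm:main}.
\end{thm}

Together they show that $c$ does not depend on the choice of the wave in Theorem \ref{thm:wave}.

\begin{rem}
We do not prove the sharp upper bound for non-radial solutions when $k_d<k<1/k_d$, and we do not compute $k_d$. Assumption \ref{as:k} is used only through Proposition \ref{prop:mono}. Its second case covers every fixed $\chi$ when the range $\sigma$ is short, and its first case when $\sigma$ is long.
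\end{rem}

\section{The traveling wave and its adjoint state}\label{sec:wave}

On $(-\infty,0)$ we put
\[
\nu=-U',\qquad Q=-P',\qquad D=c-kQ,\qquad Z=1+kP-(1+k)U,
\]
and we let $\bar\nu=\nu\,\dd z+U_*\delta_0$. Then $Q=\rho\star\bar\nu>0$, $Q'=U-P$ and $|Q'|\le Q$. The function $D$ is positive, since it does not vanish and tends to $c$ at $-\infty$. The wave equation reads
\begin{equation}\label{eq:wave}
D\nu=UZ=f(U)-kU(U-P),\qquad\text{or}\qquad(DU)'=-f(U).
\end{equation}
At a zero of $\nu$ the function $Z\ge0$ would vanish with $Z'=-kQ<0$, so $\nu>0$. Integrating \eqref{eq:wave}, and using $P(z)=P(0)e^{-z}$ for $z>0$, we get
\begin{equation}\label{eq:basic}
DU=\int_z^0f(U),\qquad D\le\min(c,|z|),\qquad c=kP(0)=\int_{-\infty}^0f(U),\qquad(1+k)U_*=1+c.
\end{equation}

\begin{lem}[Adjoint state]\label{lem:adj}
There are $\beta>0$ and a smooth function $\psi$ on $(-\infty,0)$, with $\psi'>0$ and $\psi(-\infty)=0$, such that $m=U\psi'\,\dd z+\beta\delta_0$ is a probability measure and the following identities hold. With $\psi_0=\psi(0^-)$ and $N=\rho\star m$,
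\begin{gather}
D\psi'=(1-2U)\psi+kN'\quad\text{on }(-\infty,0),\label{eq:adj}\\
c\beta=U_*^2\psi_0,\qquad kN(0)=k\beta+(1-2U_*)\psi_0,\label{eq:atom}\\
f(U(y))\psi(y)=k\iint_{\min(z,z')<y<\max(z,z')}\rho(z-z')\,m(\dd z)\bar\nu(\dd z')\quad\text{for }y<0,\label{eq:first}\\
c=k\iint\rho(z-z')\bigl(1+|z-z'|\bigr)\,m(\dd z)\bar\nu(\dd z').\label{eq:speed}
\end{gather}
\end{lem}

\begin{proof}
Consider the piecewise deterministic Markov process \cite{Dav} on $(-\infty,0]$ that follows $\dot z=D(z)$, with $D(0)=0$, and jumps from $z$ with intensity
\[
k\rho(z-y)U(y)\,\dd y+\frac{\one_{z<0}}{U(z)}\Bigl(2U(y)\nu(y)\one_{z<y<0}\,\dd y+U_*^2\delta_0(\dd y)\Bigr).
\]
The total rate is $kP(z)+U(z)$ for $z<0$, and $c$ for $z=0$. The drift never reaches $0$, because $D\le|z|$, but the process jumps to $0$ at a rate at least $U_*^2$. The return time to $0$ thus has finite mean, and the normalized occupation measure of one cycle is an invariant probability $m$ with an atom $\beta>0$ at $0$.

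Let $\psi(y)=\int_{z<y}m(\dd z)/U(z)$. The balance of the fluxes at $0$ is $c\beta=U_*^2\psi_0$. On $(-\infty,0)$, invariance means that $(Dm)'=-(kP+U)m+kUN+2U\nu\psi$ in the sense of distributions. Hence $m=U\psi'$ is smooth there, and by \eqref{eq:wave}
\begin{equation}\label{eq:adj2}
D\psi''=(1-2U-kP)\psi'+2\nu\psi+kN.
\end{equation}
Since $N>0$, the nonnegative function $\psi'$ has no zero.

Because $N''=N-m$, equation \eqref{eq:adj2} is the derivative of \eqref{eq:adj}. Both sides of \eqref{eq:adj} tend to $0$ along a sequence going to $-\infty$, so \eqref{eq:adj} holds. It shows that $D\psi'$ has a limit at $0^-$. This limit is zero because $D\le|z|$ and $\psi'$ is integrable. As $N'(0^-)=\beta-N(0)$, we obtain \eqref{eq:atom}.

The derivative of the right side of \eqref{eq:first} is $kU\psi'Q'+k\nu N'$. By \eqref{eq:wave} and \eqref{eq:adj}, this is also the derivative of the left side. Both sides vanish at $-\infty$, which proves \eqref{eq:first}. Finally, by \eqref{eq:first} and \eqref{eq:basic}, the right side of \eqref{eq:speed} equals $\int kQ\,\dd m+\int f(U)\psi=\int(kQ+D)\,\dd m=c$.
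\end{proof}

The following estimates are used only in Section \ref{sec:upper} and are proved in Appendix \ref{app:est}. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.

\begin{lem}[Weak and strong repulsion]\label{lem:est}
Let $\kappa=\min(1,k^{-1/2})$. If $\min(k,1/k)$ is small enough then, with absolute constants,
\[
c\asymp k\kappa,\qquad U_*\asymp\kappa,\qquad\nu\asymp\kappa(1-U),\qquad\psi'\le C\kappa\psi.
\]
\end{lem}

Since $1-U_*\le k$ by \eqref{eq:basic}, the lemma and \eqref{eq:atom} imply that, for $z,z'<0$,
\begin{equation}\label{eq:harnack}
\begin{gathered}
\beta\asymp U_*\psi_0/k,\qquad\nu\le C\min(k,U_*),\qquad U(z)\ge C^{-1}\min(1,\kappa|z|),\\
\frac{U(z)\psi(z)}{U(z')\psi(z')}+\frac{\nu(z)}{\nu(z')}\le C(1+|z-z'|)e^{C\kappa|z-z'|}.
\end{gathered}
\end{equation}

\section{The lower bound}\label{sec:lower}

The flow $h$ has Jacobian $\exp\int_0^t\mathrm{div}\,v$ along almost every trajectory \cite{DL}. By \eqref{eq:char}, $u$ is either always zero or always positive along a trajectory. Let $G$ be locally Lipschitz on $(0,1]$, with $G(s)$ and $sG'(s)$ bounded on the range of $u$. Changing variables, we find for almost every $t$
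\begin{equation}\label{eq:transport}
\frac{\dd}{\dd t}\int G(u)\phi=\int\Bigl[G'(u)f(u)-k\bigl(uG'(u)-G(u)\bigr)(u-p)\Bigr]\phi+\int G(u)(\partial_t\phi+v\cdot\nabla\phi)
\end{equation}
for each locally Lipschitz weight $\phi$ that makes the integrals converge. Here $uG'(u)=0$ where $u=0$. At a corner of $G$ we take the left derivative. This choice is harmless, because the derivative of $u$ along trajectories vanishes almost everywhere on a level set of $u$.

Define
\[
\alpha(s)=\begin{cases}\psi_0+\beta/U_*,&s\le U_*,\\ \psi(X(s)),&s>U_*,\end{cases}\qquad\Phi_0(s)=\int_0^s\alpha,\qquad V(t)=\int\Phi_0(u(t,x))\,\dd x.
\]
Let $\hat m$ be the image of $m$ under the map that sends $z<0$ to $U(z)$ and $0$ to $U_*$. Then $\Phi_0$ is concave and $\Phi_0(s)-s\alpha(s)=\hat m([0,s))$. In particular $\Phi_0(1)=1$.

\begin{prop}[Growth of the effective radius]\label{prop:radius}
Let $k>0$ and define $\varrho(t)$ by $|B_{\varrho(t)}|=V(t)$. Then $\varrho(t)\to\infty$ and, for almost every large $t$,
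\[
\dot\varrho\ge c-C/\varrho+\mathcal X/C.
\]
\end{prop}

\begin{proof}
Let $E_s=\{u>s\}$, $F=\int\alpha(u)f(u)$ and $\pi=\hat m(\dd\varsigma)\,\dd s$ on $(0,1)^2$. For a pair of levels $(\varsigma,s)$, let $\Delta=|X(\varsigma)-X(s)|$, and let $r\le R$ be the two radii $R_\varsigma$, $R_s$ in increasing order.

\step{1} We rearrange. By \eqref{eq:transport},
\[
\dot V=F+k\iint\Bigl(|E_\varsigma\cap E_s|-\int_{E_\varsigma}K\star\one_{E_s}\Bigr)\dd\pi.
\]
Riesz's inequality \cite[Theorem 3.7]{LL} states that $\int_AK\star\one_{A'}$ does not decrease when $A$ and $A'$ are replaced by centered balls of the same volumes. Our sets are nested, and the complement of $B_R$ contains a half-space at distance $R-|x|$ from $x\in B_R$. Therefore
\begin{equation}\label{eq:riesz}
|E_\varsigma\cap E_s|-\int_{E_\varsigma}K\star\one_{E_s}\ge\int_{B_r}\int_{B_R^c}K(x-y)\,\dd y\,\dd x\ge\frac12\int_{B_r}e^{|x|-R}\,\dd x.
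\end{equation}
In particular $\dot V\ge F$. Next we claim that for every level $\ell\in(0,1)$,
\[
\alpha(\ell)f(\ell)\ge\frac k2\iint_{\min(\varsigma,s)<\ell\le\max(\varsigma,s)}e^{-\Delta}\,\dd\pi.
\]
For $\ell>U_*$ this is \eqref{eq:first}. For $\ell\le U_*$ the right side is $kN(0)\ell$, which equals $\alpha(\ell)(1-U_*)\ell$ by \eqref{eq:atom} and \eqref{eq:basic}. Taking $\ell=u(x)$ and integrating in $x$, we arrive at
\begin{equation}\label{eq:T}
\dot V\ge\frac k2\iint\Bigl(\int_{B_r}e^{|x|-R}\,\dd x+e^{-\Delta}|B_R\setminus B_r|\Bigr)\dd\pi=\frac k2\iint(T_0+T_1)\,\dd\pi.
\end{equation}
Here, with $S$ the area of the unit sphere,
\[
T_0=\int_{B_R}\min(e^{|x|-R},e^{-\Delta})\,\dd x=S\int_0^\infty(R-y)_+^{d-1}\min(e^{-y},e^{-\Delta})\,\dd y,
\]
and $T_1$ is the integral of $|e^{|x|-R}-e^{-\Delta}|$ over the shell between the radii $r$ and $(R-\Delta)_+$.

\step{2} We compare with $\bar R=R_{U_*}$, assuming that $\bar R\ge4$. We have
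\[
(R-y)_+^{d-1}\ge\bar R^{d-1}-(d-1)y\bar R^{d-2}-(\bar R^{d-1}-R^{d-1})_+
\]
and $\int_0^\infty\min(e^{-y},e^{-\Delta})\,\dd y=(1+\Delta)e^{-\Delta}$. So \eqref{eq:speed} gives
\[
\frac k2\iint T_0\,\dd\pi\ge Sc\bar R^{d-1}-C\bar R^{d-2}-C\int_0^{\bar R}y^{d-2}\,\pi\{R\le y\}\,\dd y.
\]
Let $u^*$ be the radially decreasing rearrangement of $u$. For $y<\bar R$ we have $u^*(y)>U_*$. Since $\hat m([s,1))\le\alpha(s)$ for $s>U_*$,
\[
\pi\{R\le y\}=\hat m([u^*(y),1))\,(1-u^*(y))\le\alpha(u^*(y))f(u^*(y))/U_*.
\]
The left side is nondecreasing in $y$. Hence
\[
\int_0^{\bar R}y^{d-2}\pi\{R\le y\}\,\dd y\le\frac C{\bar R}\int_0^{\bar R}y^{d-1}\pi\{R\le y\}\,\dd y\le\frac{CF}{\bar R}\le\frac{C\dot V}{\bar R}.
\]
For $T_1$ we keep only the atom $\varsigma=U_*$. Then $R\ge\bar R$, $\Delta=-X(s)$ and $|R-\Delta-r|=|R_s-\bar R-X(s)|$. If $\Delta\le\bar R/2$, then $T_1\ge C^{-1}\bar R^{d-1}e^{-\Delta}\min(1,|R-\Delta-r|^2)$. Otherwise $e^{-\Delta}\le2/\bar R$. Altogether,
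\begin{equation}\label{eq:Vdot}
(1+C/\bar R)\dot V\ge(Sc+\mathcal X/C)\bar R^{d-1}-C\bar R^{d-2}.
\end{equation}

\step{3} We conclude. Since $\Phi_0(s)\le C\alpha(s)f(s)$ for $s\le U_*$, we have $V\le|B_{\bar R}|+C\dot V$. As $V$ is nondecreasing, either $\dot V\ge V(0)/(2C)$ or $|B_{\bar R}|\ge V(0)/2$. In the second case the pairs with $s<U_*$ have $R\ge\bar R$, and \eqref{eq:T} again bounds $\dot V$ from below by a positive constant. Thus $\varrho\to\infty$.

If $\dot\varrho\ge c+1$ there is nothing to prove, because $\mathcal X\le1$. Otherwise $\dot V\le C\varrho^{d-1}$, so $\bar R\ge\varrho-C$ and the result follows from \eqref{eq:Vdot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Proposition \ref{prop:radius} gives first $\varrho\ge ct/2$ and then $\varrho\ge ct-C\log t$ for large $t$. The mass $M=\int u$ satisfies $\dot M=\int f(u)$. Since $\Phi_0(s)-s\le Cf(s)$, we have $M+C\dot M\ge V\ge|B_{ct-C\log t}|$. Integrating this linear inequality proves the theorem.
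\end{proof}

\section{A monotone exponential moment}\label{sec:upper}

In this section $k$ is as in Lemma \ref{lem:est}, and the constants $C$ depend only on $d$. Let $\Lambda$ be a large number and set
\[
\lambda=\frac{\Lambda}{k\kappa}=\begin{cases}\Lambda/k&\text{(weak repulsion)},\\ \Lambda/\sqrt k&\text{(strong repulsion)}.\end{cases}
\]
Then $\lambda\ge\Lambda\kappa$, so $\psi'\le\lambda\psi/2$ for large $\Lambda$. With $\psi(0)=\psi_0$, define
\[
\Phi(0)=0,\qquad\Phi(s)=\beta+\int_0^s\psi(X(\varsigma))e^{-\lambda X(\varsigma)}\,\dd\varsigma\quad\text{for }0<s<1.
\]

\begin{prop}[Monotonicity]\label{prop:mono}
There are $\Lambda$ and $k_d$, depending only on $d$, with the following property. If $\min(k,1/k)\le k_d$ and Assumption \ref{as:init} holds, then for every unit vector $e$ the function
\[
\mathcal E_e(t)=\int\Phi(u(t,x))\,e^{\lambda(x\cdot e-ct)}\,\dd x
\]
is finite and nonincreasing on $(0,\infty)$.
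\end{prop}

We may take $e=e_1$. On a bounded time interval the support of $u$ is bounded, so $p\le1-\varepsilon$. By \eqref{eq:char}, $\sup u(t)<1$ for $t>0$, locally uniformly in $t$. Hence $\mathcal E_e$ is finite. Let $\Theta(s)=s\Phi'(s)-\Phi(s)$ and $\Theta(0)=0$. By \eqref{eq:transport}, $\dot{\mathcal E}_e=-k\lambda e^{-\lambda ct}\mathcal D$, where
\begin{equation}\label{eq:D}
-k\lambda\mathcal D=\int e^{\lambda x_1}\Bigl[\Phi'(u)f(u)-k\Theta(u)u-c\lambda\Phi(u)+k\Theta(u)p-k\lambda\Phi(u)\partial_1p\Bigr]\dd x.
\end{equation}
We prove that $\mathcal D\ge0$ for every compactly supported function $u$ with $0\le u\le\sup u<1$.

\subsection{The dissipation}

We call $a=(x,s)\in\R^d\times[0,1)$ a \emph{node}, and say that it is \emph{occupied} if $u(x)>s$. The number $\omega_a=x_1-X(s)$ is the position of the front of the translate of the wave that passes through $a$. For two nodes $a=(x,s)$ and $b=(y,s')$ we always write
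\[
\zeta=X(s),\qquad\zeta'=X(s'),\qquad r=x_1-y_1,\qquad g=\omega_a-\omega_b=r-\zeta+\zeta',
\]
and $K=K(x-y)$, $J=|\partial_1K(x-y)|$. We also put
\[
\psi_a=\psi(\zeta),\qquad\vartheta_a=\one_{s>U_*}\frac U\nu\Bigl(\psi-\frac{\psi'}\lambda\Bigr)(\zeta),\qquad\text{so that }\ \vartheta_a\ge\frac{U\psi}{2\nu}(\zeta)\ \text{ if }s>U_*.
\]
Let $\Gamma(a,b)=1$ if $a$ is occupied and $b$ is not, and $\Gamma(a,b)=0$ otherwise. Then $\Gamma$ is nonincreasing in $s$, nondecreasing in $s'$, and
\begin{equation}\label{eq:tri}
\Gamma(a,b)\le\Gamma(a,o)+\Gamma(o,b)\quad\text{for every node }o.
\end{equation}
For a kernel $n=n(x-y,s,s')$ we define
\[
\langle n\rangle=\iint_{g>0}e^{\lambda\omega_a}\,n\,\Gamma(a,b)\,\dd a\,\dd b,\qquad\dd a=\dd x\,\dd s,\quad\dd b=\dd y\,\dd s'.
\]
We define $\langle n\rangle_\out$ in the same way with $\dd s$ replaced by $\delta_0$, and $\langle n\rangle_\inn$ with $\dd s'$ replaced by $\delta_0$.

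\begin{lem}[Dissipation formula]\label{lem:diss}
We have $\mathcal D=\mathcal R+\mathcal L+\mathcal D_{\rm s}+\mathcal D_\out+\mathcal D_\inn$, where all terms are finite and
\begin{align*}
\mathcal R&=\bigl\langle(\vartheta_a+e^{-\lambda g}\vartheta_b)K\bigr\rangle,&
\mathcal L&=\frac{2\psi_0}{k\lambda}\int e^{\lambda x_1}\int_0^{U_*}(U_*-s)\,\Gamma\bigl((x,0),(x,s)\bigr)\,\dd s\,\dd x,\\
\mathcal D_{\rm s}&=\bigl\langle\mathrm{sgn}(r)(\psi_a-e^{-\lambda g}\psi_b)J\bigr\rangle,&
\mathcal D_\out&=\beta\bigl\langle J-K/\lambda\bigr\rangle_\out,\qquad
\mathcal D_\inn=-\beta\bigl\langle e^{-\lambda g}(\mathrm{sgn}(r)J+K/\lambda)\bigr\rangle_\inn.
\end{align*}
\end{lem}

\begin{proof}
The measures $\dd\Phi$ and $\dd\Theta$ on $[0,1)$ have atoms $\beta$ and $-\beta$ at $0$. Their densities on $(0,1)$ are $e^{-\lambda\zeta}\psi_a$ and $\lambda e^{-\lambda\zeta}\vartheta_a$. Let $I_a=\one_{u(x)>s}$. The last two terms of \eqref{eq:D} add up to $k\iint I_aI_b\,\dd\mathcal K$, where
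\[
\dd\mathcal K=e^{\lambda x_1}\bigl[K\,\dd\Theta(s)+\lambda\,\mathrm{sgn}(r)J\,\dd\Phi(s)\bigr]\dd x\,\dd y\,\dd s'.
\]
Almost everywhere,
\[
I_aI_b=I_a\one_{g>0}+I_b\one_{g<0}-\Gamma(a,b)\one_{g>0}-\Gamma(b,a)\one_{g<0}.
\]
The two $\Gamma$ terms contribute $-k\lambda(\mathcal R+\mathcal D_{\rm s}+\mathcal D_\out+\mathcal D_\inn)$, as one sees by exchanging $a$ and $b$ in the second.

The other two terms are local. Integrating the first in $b$ gives $e^{\lambda x_1}I_a\,[P(\zeta)\,\dd\Theta+\lambda Q(\zeta)\,\dd\Phi]$. Integrating the second in $a$ gives $e^{\lambda\omega_b}I_b\,A(\zeta')$, where
\[
A=\rho\star H_1+\lambda\rho'\star H_2,\qquad H_1(z)=e^{\lambda z}\Theta(U(z)),\quad H_2(z)=e^{\lambda z}\Phi(U(z)).
\]
The functions $H_1$ and $H_2$ are bounded and vanish for $z>0$, and $e^{\lambda z}|\dd\Theta|([0,U(z)))$ is bounded too. Hence $A$ is continuous and all the integrals converge absolutely. Since $H_1=U\psi-H_2$, differentiation gives $\lambda H_2=m-H_1'$ on $\R$. Using $\rho''=\rho-\delta_0$, we get $A=H_1+N'$ away from $0$. In particular $A(0)=N'(0^+)=-N(0)$.

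The local terms thus add up to $\int_{u>0}e^{\lambda x_1}\ell(u)\,\dd x$, with
\[
\ell(s)=\Phi'f-ks\Theta-c\lambda\Phi+k\int_{[0,s)}\bigl[P(X)\,\dd\Theta+\lambda Q(X)\,\dd\Phi\bigr]+k\int_0^se^{-\lambda X}A(X)\,\dd\varsigma.
\]
For $0<s\le U_*$ we have $\Phi'=\psi_0$ and $\Theta=-\beta$, so \eqref{eq:atom} gives
\[
\ell(s)=\psi_0f(s)+k\beta s-c\beta-kN(0)s=-\psi_0(U_*-s)^2.
\]
For $s=U(z)$ with $z<0$, we use $\Theta'=s\Phi''$, $\nu\Phi''=e^{-\lambda z}(\lambda\psi-\psi')$, \eqref{eq:wave} and \eqref{eq:adj}:
\[
e^{\lambda z}\ell'(s)=D(\lambda\psi-\psi')+(1-2U)\psi-kH_1-\lambda D\psi+kA=0.
\]
As $\ell$ is continuous at $U_*$, $\ell(s)=-\psi_0(U_*-s)_+^2$. The local terms therefore contribute $-k\lambda\mathcal L$.
\end{proof}

The terms $\mathcal R$ and $\mathcal L$ are nonnegative, and they must absorb the negative parts of the other three. We first record how to eliminate the level $0$. Let $n\ge0$, and extend it from the level $0$ to the levels below $U_*$, which all have $X=0$. Then
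\begin{equation}\label{eq:level0}
\langle n\rangle_\inn\le\frac1{U_*}\langle n\one_{s'<U_*}\rangle,\qquad
\langle n\rangle_\out\le\frac{k\lambda}{c\beta}\Bigl(\int_{g>0}n\,\dd b\Bigr)\mathcal L+\frac2{U_*}\langle n\one_{s<U_*}\rangle.
\end{equation}
The first inequality follows from the monotonicity of $\Gamma$. For the second, apply \eqref{eq:tri} with $o=(x,s)$, average with the probability density $2(U_*-s)_+/U_*^2$, and use $c\beta=U_*^2\psi_0$.

\subsection{Rerouting through an intermediate node}

Put $\mu_a=\max(s,U_*)\psi_a$ and $w=\exp(\frac23|x-y|+C_1\kappa|r|)$, where $C_1$ is fixed in the next proof. For a kernel $n\ge0$ let
\[
\bar n(s,s',g)=\frac1{\mu_a}\int n\,w\,\dd y',
\]
where the integral is over the transverse variable $y'\in\R^{d-1}$. By \eqref{eq:K}, for every $R\ge0$,
\begin{equation}\label{eq:tail}
\int_{|x-y|\ge R}(K+J)\,w\,\dd y'\le C\exp\bigl(C_1\kappa|r|-\tfrac15\max(R,|r|)\bigr).
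\end{equation}

\begin{lem}[Rerouting]\label{lem:path}
Let $n\ge0$ and $0<\tau\le1$. Assume that $\lambda\tau\le1$, or that $n=0$ for $s\le U_*$. Then $\langle n\rangle\le C(L_1+L_2+e^{\lambda\tau}L_3)\mathcal R$, where
\[
L_1=\sup_{s,\ g<2\tau}\int\bar n\,\dd s',\qquad L_2=\frac1\tau\sup_s\iint_{g>0}\bar n\,\dd s'\,\dd g,\qquad L_3=\sup_{s',\,g}\int\bar n\,\dd s.
\]
\end{lem}

\begin{proof}
Fix $(a,b)$ with $g>0$ and let $\bar g=\min(g/2,\tau)$. Choose $\eta$ uniformly in $(\bar g/2,\bar g)$, and $z$ uniformly in the unit cube $\frac{x+y}2+(-1,0)\times(0,1)^{d-1}$. Put $\xi=z_1-\omega_a+\eta$. Since $\frac{x_1+y_1}2-\omega_a=\frac12(\zeta+\zeta'-g)$, we have $\xi<0$. Also $|\xi-\zeta|\le|r|/2+1$. The node $o=(z,U(\xi))$ satisfies $\omega_o=\omega_a-\eta$, which lies between $\omega_b$ and $\omega_a$. In the variables $(z,\omega_o)$ we have $\dd o=\nu(\xi)\,\dd z\,\dd\omega_o$.

In these variables, the pairs $(a,o)$ and $(o,b)$ appear in $\mathcal R$ with densities at least
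\[
W_1=e^{\lambda\omega_a}(\vartheta_a+e^{-\lambda\eta}\vartheta_o)\nu(\xi)K(x-z),\qquad W_2=e^{\lambda(\omega_a-\eta)}\vartheta_o\nu(\xi)K(z-y).
\]
By \eqref{eq:harnack}, $\vartheta_o\nu(\xi)\ge C^{-1}\mu_a(1+|r|)^{-1}e^{-C\kappa|r|}$. The same bound holds for $\vartheta_a\nu(\xi)$ if $s>U_*$. By \eqref{eq:K}, $K(x-z)$ and $K(z-y)$ are at least $C^{-1}e^{-0.55|x-y|}$. For a suitable $C_1$, under either hypothesis of the lemma, it follows that
\[
e^{\lambda\omega_a}n\le C\frac{nw}{\mu_a}W_1,\qquad e^{\lambda\omega_a}n\le Ce^{\lambda\tau}\frac{nw}{\mu_a}W_2.
\]
Now insert \eqref{eq:tri} in $\langle n\rangle$ and average over $(z,\eta)$. The density of $(z,\eta)$ is at most $(2/\bar g)\one_{\eta<\bar g<2\eta}$.

In the term $\Gamma(a,o)$, fix $(a,z,\eta)$ and integrate over $\dd b=\dd y'\,\dd s'\,\dd g$. The coefficient of $W_1$ is at most
\[
C\iint\bar n\,\frac{\one_{\eta<\bar g<2\eta}}{\bar g}\,\dd s'\,\dd g\le C(L_1+L_2),
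\]
as one sees by separating $g<2\tau$ from $g\ge2\tau$. In the term $\Gamma(o,b)$, fix $b$, $z$ and $g'=g-\eta$, and integrate over $\dd a=\dd x'\,\dd s\,\dd g$. Then $0<g-g'<\min(g',\tau)\le2\bar g$, so the coefficient of $W_2$ is at most $Ce^{\lambda\tau}L_3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mono}}

We fix $\Lambda$ first and then let $\min(k,1/k)\to0$. The notation $o(1)$ refers to this limit and is uniform in $u$. Let $\varepsilon=k$ for weak repulsion and $\varepsilon=\lambda$ for strong repulsion, so that $\varepsilon=o(1)$.

\step{1} The negative part of $\mathcal D_{\rm s}$ has short range. If $r>0$, then $\zeta'<\zeta+g$, so $\psi_b\le e^{\lambda g}\psi_a$ and the kernel of $\mathcal D_{\rm s}$ is nonnegative. If $r<0$, then $\zeta+g<\zeta'\le0$. Hence $s>\max(s',U_*)$, $g<|\zeta|$ and $\psi_b\ge\psi_a$, and the kernel is at least $-\psi_a\min(1,\lambda g)J$. By \eqref{eq:harnack} and Lemma \ref{lem:est}, $(\nu/U)(\zeta)\min(1,\lambda|\zeta|)\le C\varepsilon$ in both regimes. So this negative term is at most $C\varepsilon\vartheta_aJ$ in size, and by \eqref{eq:K} it can exceed $\frac12\vartheta_aK$ only if $|x-y|\le C\varepsilon$. Thus
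\begin{equation}\label{eq:ns}
\tfrac12\mathcal R+\mathcal D_{\rm s}\ge-\langle n_{\rm s}\rangle,\qquad n_{\rm s}=\psi_a\min(1,\lambda g)\,J\,\one_{r<0,\ |x-y|\le C\varepsilon}.
\end{equation}
We have $\bar n_{\rm s}\le Cs^{-1}\min(1,\lambda g)\one_{-C\varepsilon<r<0}$, and $\bar n_{\rm s}=0$ unless $s>\max(s',U_*)$. Since $\dd s=\nu(\zeta)\,\dd\zeta$, the kernel $n_{\rm s}$ satisfies
\begin{equation}\label{eq:Ls}
L_1\le C\lambda\tau,\qquad L_2\le C\varepsilon/\tau,\qquad L_3\le C\varepsilon\min(1,k).
\end{equation}

\step{2} Strong repulsion. Here $\lambda=o(1)$ and $k\lambda\to\infty$, and we take $\tau=1$. By \eqref{eq:Ls} and Lemma \ref{lem:path}, $\langle n_{\rm s}\rangle=o(1)\mathcal R$.

For $a=(x,0)$ we have $\int_{g>0}K\,\dd b=P(0)=c/k$. Applied to $\beta K/\lambda$, the second inequality in \eqref{eq:level0} therefore uses exactly the term $\mathcal L$. We obtain
\[
\mathcal L+\mathcal D_\out+\mathcal D_\inn\ge-\langle n\rangle,\qquad n=\frac{2\beta}{\lambda U_*}(K+J)\bigl(\one_{s<U_*}+e^{-\lambda g}\one_{s'<U_*}\bigr).
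\]
If $s'<U_*$, then $|\zeta|\le g+|r|$, so $e^{-\lambda g}\psi_0\le e^{C\kappa|r|}\psi_a$. By \eqref{eq:harnack} and \eqref{eq:tail},
\[
\bar n\le\frac C{k\lambda U_*}e^{-|r|/6}\one_{\min(s,s')<U_*}.
\]
Because $\nu\le CU_*$, we have $\int e^{-|y-z|/6}\bar\nu(\dd z)\le CU_*$ for every $y$. This gives $L_1+L_3\le C/(k\lambda)$. The same bound holds for $L_2$: either $s'<U_*$, or $s<U_*$ and $r=g+|\zeta'|$. Hence $\langle n\rangle=o(1)\mathcal R$, and $\mathcal D\ge(\frac12-o(1))\mathcal R\ge0$.

\step{3} Weak repulsion, the terms $\mathcal D_\out$ and $\mathcal D_\inn$. Now $\lambda\to\infty$, $k\lambda=\Lambda$, $U_*\asymp1$ and $\mu_a\ge C^{-1}k\beta e^{-C|\zeta|}$. We split $\mathcal D_\inn$ into three parts.

\smallskip
(a) \emph{The part with $r>0$ and $\zeta\ge-\sqrt k$.} These levels satisfy $s\le U_*(1+Ck^{3/2})$. We have $e^{\lambda(\omega_a-g)}=e^{\lambda(x_1-r)}$ and $\Gamma(a,(y,0))\le\Gamma((x,0),(y,s'))$ for every $s'$. Averaging over $s'<U_*$, we see that this part is at least $-\beta(1+Ck^{3/2})\langle e^{-\lambda r}(J+K/\lambda)\one_{s'<U_*}\rangle_\out$. Its sum with $\mathcal D_\out$ is then at least $-\langle n_0\rangle_\out$, where
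\[
n_0=\beta\bigl(3K/\lambda-(1-e^{-\lambda r})J\bigr)_++C\beta k^{3/2}e^{-\lambda r}J.
\]
By \eqref{eq:K}, $J\ge K|r|/|x-y|$. So when $\lambda r\ge1$, the first term of $n_0$ vanishes unless $|x-y|\ge\lambda r/6$. Since $k^{3/2}\le1/\lambda$, \eqref{eq:tail} gives
\[
\int n_0w\,\dd y'\le C\frac\beta\lambda e^{-\lambda r/40},\qquad\text{and here }r\ge g.
\]
In particular $\int_{g>0}n_0\,\dd b\le C\beta/\lambda^2$, so the coefficient of $\mathcal L$ in \eqref{eq:level0} is $o(1)$.

\smallskip
(b) \emph{The part with $r>0$ and $\zeta<-\sqrt k$.} It equals $-\langle n_1\rangle_\inn$, where $n_1=\beta e^{-\lambda g}(J+K/\lambda)$ on this range. Here $g=r+|\zeta|\ge\sqrt k$, so $\bar n_1\le Ck^{-1}e^{(C-\lambda)g}\le\Lambda^{-1}e^{-\lambda g/2}$ for small $k$.

\smallskip
(c) \emph{The part with $r<0$.} It is at least $\mathcal S-\langle n_2\rangle_\inn$, where
\[
\mathcal S=\frac\beta2\langle e^{-\lambda g}J\one_{r<0}\rangle_\inn\ge0,\qquad n_2=\beta e^{-\lambda g}(K/\lambda-J/2)_+\one_{r<0}.
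\]
The kernel $n_2$ vanishes unless $|x-y|\ge\lambda|r|/2$, and $|\zeta|=g+|r|$. By \eqref{eq:tail}, $\bar n_2\le C\Lambda^{-1}e^{-\lambda g/2}$.

\smallskip
After applying \eqref{eq:level0}, all three kernels satisfy $\bar n\le C\Lambda^{-1}e^{-\lambda g/40}$. Lemma \ref{lem:path} with $\tau=1/\lambda$ yields
\begin{equation}\label{eq:step3}
\mathcal D_\out+\mathcal D_\inn\ge\mathcal S-o(1)\mathcal L-C\Lambda^{-1}\mathcal R.
\end{equation}

\step{4} Weak repulsion, the kernel $n_{\rm s}$. This time we choose $\tau$ by $e^{\lambda\tau}=k^{-1/4}$. By \eqref{eq:Ls},
\[
L_2\le\frac{C\Lambda}{\log(1/k)}=o(1),\qquad e^{\lambda\tau}L_3\le Ck^{7/4}.
\]
To make $L_1$ small we remove the part $n'=n_{\rm s}\one_{g<2\tau,\ s'<U_*-k}$. For $g<2\tau$, the rest involves only levels $s'$ in an interval of length at most $2k$, so it has $L_1\le Ck$. As $n_{\rm s}=0$ for $s\le U_*$, Lemma \ref{lem:path} gives $\langle n_{\rm s}-n'\rangle=o(1)\mathcal R$.

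For $n'$ we use \eqref{eq:tri} with $o=(y,0)$. On the support of $n'$ we have $e^{\lambda g}\le k^{-1/2}$ and $\psi_a\le\psi_0\le Ck\beta$. The term $\Gamma(a,o)$ therefore contributes at most $Ck^{1/2}\mathcal S$. The term $\Gamma(o,b)$ has the coefficient
\[
e^{\lambda y_1}\int e^{\lambda g}n'\,\dd a\le e^{\lambda y_1}k^{-1/2}\psi_0(1-U_*)\int_{|x-y|\le Ck}J\,\dd x\le C\psi_0k^{3/2}e^{\lambda y_1}.
\]
Its coefficient in $\mathcal L$ is at least $2\psi_0k\Lambda^{-1}e^{\lambda y_1}$, because $U_*-s'>k$. Hence $\langle n'\rangle\le o(1)(\mathcal S+\mathcal L)$. Together with \eqref{eq:ns} and \eqref{eq:step3},
\[
\mathcal D\ge\bigl(\tfrac12-C\Lambda^{-1}-o(1)\bigr)\mathcal R+(1-o(1))(\mathcal L+\mathcal S).
\]
The right side is nonnegative if $\Lambda\ge4C$ and $k$ is small. This proves Proposition \ref{prop:mono}.\qed

\section{Spreading properties}\label{sec:spread}

\subsection{The interior of the colony}

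\begin{lem}\label{lem:inner}
Let $k>0$ and let Assumption \ref{as:init} hold. If a solution is supported in $B_{ct+C\log t}$ for large $t$, then it satisfies items {\rm(iii)} and {\rm(iv)} of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Since $\Phi_0\le1$, we have $\varrho(t)\le ct+C\log t$. Integrating the inequality of Proposition \ref{prop:radius} gives (iv).

For (iii), let $q=1-u$. By Theorem \ref{thm:lower}, $\int_{B_{ct}}q\le Ct^{d-1}\log t$. Fix $\theta\in(c'/c,1)$, a large time $T$ and a point $|x_0|\le c'T$. Put $L=T^{1-1/(2d)}$ and $\phi=e^{-|x-x_0|/L}$. For $t\in[\theta T,T]$ consider
\[
H(t)=\int\phi\,(2q+u\log u),\qquad\text{so that }\int\phi q\le H\le2\int\phi q.
\]
We have $|\nabla\phi|\le\phi/L$ and $\int K(x-y)|\phi(x)-\phi(y)|\,\dd y\le C\phi(x)/L$. So \eqref{eq:transport} gives
\begin{align*}
\dot H&\le-\int\phi\,q(1-q)+k\int\phi\,(1+q)(K\star q-q)+\frac CLH\\
&\le-\int\phi\,q(1-q)-\frac k2\iint\phi(x)K(x-y)\bigl(q(x)-q(y)\bigr)^2+\frac CLH.
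\end{align*}
Let $E=\{q>1/2\}\cap B_{ct}$. If $x\in E$ and $y\in B_{ct}\setminus E$, then $(q(x)-q(y))^2+q(y)(1-q(y))\ge1/16$. Moreover $\int_{|x|>ct}\phi\le CL^de^{-\gamma T/L}$ for some $\gamma>0$. Hence
\[
\dot H\le-\frac1C\int_{E^c}\phi q-\frac1C\int_E\int_{E^c}\phi(x)K(x-y)\,\dd y\,\dd x+\frac CLH+CL^de^{-\gamma T/L}.
\]
As in \eqref{eq:riesz}, $\int_A\int_{A^c}K\ge C^{-1}|A|/(1+|A|^{1/d})$ for every set $A$ of finite measure. Apply this to $A=E\cap\{\phi>s\}$ and integrate in $s$. We find
\[
\int_E\int_{E^c}\phi(x)K(x-y)\,\dd y\,\dd x\ge\Bigl(\frac{C^{-1}}{1+|E|^{1/d}}-\frac CL\Bigr)\int_E\phi.
\]
Since $|E|^{1/d}\le C(T^{d-1}\log T)^{1/d}=o(L)$, we get $\dot H\le-H/L+CL^de^{-\gamma T/L}$ for large $T$. As $H(\theta T)\le CL^d$ and $T/L=T^{1/(2d)}$, it follows that $H(T)\to0$, uniformly in $x_0$.
\end{proof}

\subsection{General colonies}

\begin{proof}[Proof of Theorem \ref{thm:main}]
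Let $\Omega_t=\{u(t)>0\}$. Since $\Phi\ge\beta$ on $(0,1)$, Proposition \ref{prop:mono} gives
\begin{equation}\label{eq:moment}
\int_{\Omega_t}e^{\lambda(x\cdot e-ct)}\,\dd x\le C\qquad\text{for all }t\ge1\text{ and }|e|=1.
\end{equation}
The set $A=\Omega_t\cap\{y\cdot e>ct+\ell\}$ thus has measure at most $Ce^{-\lambda\ell}$. If $x\cdot e\ge ct+2\ell$, then
\[
|v(t,x)|\le k\int_{|y|>\ell}|\nabla K|+k\int_A|\nabla K(x-y)|\,\dd y.
\]
Because $\nabla K\in L^1$, this is less than $c$ when $\ell$ is large, uniformly in $t$ and $e$. Take $\ell$ so large that also $\Omega_1\subset B_{2\ell}$. No trajectory can then cross the plane $x\cdot e=ct+2\ell$ from behind. This proves (i), and Lemma \ref{lem:inner} gives (iii) and (iv).

The lower bound in (ii) is Theorem \ref{thm:lower}. For the upper bound we average \eqref{eq:moment} over $e$. The mean of $e^{\lambda x\cdot e}$ is at least $C^{-1}(1+|x|)^{-(d-1)/2}e^{\lambda|x|}$, and $|x|\le Ct$ on $\Omega_t$. The ball $B_{R_0(t)}$ has the same volume as $\Omega_t$, so
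\[
C^{-1}R_0(t)^{d-1}e^{\lambda R_0(t)}\le\int_{B_{R_0(t)}}e^{\lambda|x|}\,\dd x\le\int_{\Omega_t}e^{\lambda|x|}\,\dd x\le Ct^{(d-1)/2}e^{\lambda ct}.
\]
Since $R_0(t)\ge ct/2$ for large $t$, we conclude that $R_0(t)\le ct-\frac{d-1}{2\lambda}\log t+C$.
\end{proof}

\subsection{Radial colonies}

For radial solutions we can compare cumulative masses, as is classical for the porous medium equation \cite{Vaz}.

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Let $\bar u(t,x)=U(|x|-R(t))$, where $\dot R=c+C_0/R$. Denote by $v(t,r)$ and $\bar v(t,r)$ the radial components of $-k\nabla K\star u$ and $-k\nabla K\star\bar u$. Put $A(r)=Sr^{d-1}$, $M(t,r)=\int_{|x|>r}u$ and $\bar M(t,r)=\int_{|x|>r}\bar u$. Then $\partial_tM+v\partial_rM=\int_{|x|>r}f(u)$.

\step{1} The function $\bar M$ is a supersolution. For $\ell\ge1$ we have
\[
-\partial_1K\star\one_{B_\ell}(re_1)\le\rho(r-\ell)+C/\ell.
\]
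Indeed, the half-space $\{y_1<\ell\}$ gives exactly $\rho(r-\ell)$, and removing points with $y_1<0$ only lowers the value. The remaining points outside $B_\ell$ either have $|y'|>\ell$ or lie in a layer of thickness $|y'|^2/\ell$. By \eqref{eq:K} they contribute at most $C/\ell$.

Now $\bar u=\int_0^1\one_{B_{(R+X(s))_+}}\dd s$, and $\int_0^1|X|=\int_{-\infty}^0(1-U)<\infty$ by \eqref{eq:basic}. So $\bar v(r)\le kQ(r-R)+C_0/R$ for $r<R$, if $C_0$ is large. Integrating by parts and using \eqref{eq:wave}, we have for $r<R$
\[
\partial_t\bar M=\dot R\Bigl(A\bar u+\int_r^RA'\bar u\Bigr),\qquad\int_{|x|>r}f(\bar u)\le A\bar u\,D(r-R)+c\int_r^RA'\bar u.
\]
Therefore $\partial_t\bar M+\bar v\partial_r\bar M\ge\int_{|x|>r}f(\bar u)$. This is also true for $r>R$, where both sides vanish.

\step{2} Comparison. Let $W=M-\bar M$ and $W^*(t)=\sup_rW(t,r)\ge0$. If $\varphi$ is radially nondecreasing with values in $[0,1]$, then $\int(u-\bar u)\varphi\le W^*$. We apply this twice. First, $Av=k\int_{|x|>r}(p-u)$, and $K\star\one_{|x|>r}$ is such a function. So $A(v-\bar v)\le k(W^*-W)$. Second, by concavity of $f$,
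\[
\int_{|x|>r}\bigl(f(u)-f(\bar u)\bigr)\le-W+2\int_{|x|>r}(1-\bar u)(u-\bar u)\le-W+2W^*.
\]
The locally Lipschitz function $W$ thus satisfies, almost everywhere,
\[
\partial_tW+v\partial_rW\le-(1+k\bar u)W+(k+2)W^*.
\]
This holds along almost every trajectory, since the flow preserves null sets. If $R(0)$ is large then $W^*(0)=0$, and Gr\"onwall's lemma gives $W^*\equiv0$. Hence $u(t)$ is supported in $B_{R(t)}$, with $R(t)\le ct+C\log t$ for large $t$. Lemma \ref{lem:inner} completes the proof.
\end{proof}

\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Estimates on the wave}\label{app:est}

\begin{proof}[Proof of Lemma \ref{lem:est}]
\step{1} General bounds. The function $Z\ge0$ vanishes at $-\infty$ and at $0^-$, and $Z'=-kQ+(1+k)UZ/D$. Since $kQ+D=c$, at its maximum
\[
Z=\frac{kQD}{(1+k)U}\le\frac{c^2}{4(1+c)}\le\frac c4.
\]
As $1+kU\ge1+c$, we get $Z\le\frac14(1+kU)$ and $kP\le kU+Z\le\frac54(1+kU)$. Integrating $kQ\ge(c-|z|)_+$ gives $kP\ge\frac c2\min(c,|z|)\ge cD/2$, and in particular $c^2\le2k$. Also $U_*/2\le P(0)\le1/2$, so $c\asymp k$ for $k\le1$.

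For $k\ge1$, the interval $\{1/2<P<3/4\}$ has length at least $k/(4c)$, because $Q\le c/k$. On it $3/8\le U\le7/8$, because $0\le Z\le k/8$. Hence $c=\int f(U)\ge k/(Cc)$, and $c\asymp\sqrt k$. The estimate of $U_*$ follows from \eqref{eq:basic}.

In both regimes $D\le\frac14(1+kU)$. For small $k$ this follows from $D\le c$, and for large $k$ from $D\le2kP/c$.

\step{2} We show that $\nu\asymp\min(k,1)Q$. Differentiating \eqref{eq:wave}, we find that $q=\nu/Q$ solves
\[
Dq'=bq-kU,\qquad b=1+kU-2Z-DQ'/Q.
\]
By Step 1, $\frac14(1+kU)\le b\le\frac54(1+kU)$, so $kU/b\asymp\min(k,1)$. Moreover $b(0^-)>1$, so $b/D\ge1/|z|$ near $0$. If $q$ exceeded $\sup(kU/b)$ somewhere, it would be at least $C^{-1}/|z|$ near $0$, and $\nu$ would not be integrable. If $q$ were below $\inf(kU/b)$ somewhere, it would become negative. This proves the claim.

\step{3} Small $k$. We have $Z=D\nu/U\le Ck^2Q$ and $Q\le1-P$. The identity $(1+k)(1-U)=k(1-P)+Z$ gives $1-U\asymp k(1-P)$. Then $Q\ge U-P\ge\frac12(1-P)$, and $\nu\asymp kQ\asymp1-U$.

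\step{4} Large $k$. We regard $F=kUQ=cU-DU$ as a function of $\xi=1-U$. It vanishes at $\xi=0$, and by \eqref{eq:wave} and Step 2,
\[
\frac{\dd F}{\dd\xi}+c=\frac{f(U)}\nu\asymp\frac{kU^2\xi}F.
\]
The upper bound gives $F\le C\sqrt k\,\xi$. So $Q\le C\kappa\xi$ where $U\ge1/2$, and elsewhere $Q\le c/k\le C\kappa\xi$.

For the lower bound, where $kP\le c^2/4$ we have $D\le c/2$ and hence $Q\ge c/(2k)\ge\kappa/C$. On the half-line where $kP>c^2/4$, Step 1 gives $U\ge1/C$. There, for a small absolute constant $\gamma$, the inequality $F\le\gamma\sqrt k\,\xi$ implies $\dd F/\dd\xi>\gamma\sqrt k$. Hence $F\ge\gamma\sqrt k\,\xi$ on this half-line. Thus $\nu\asymp Q\asymp\kappa(1-U)$.

\step{5} The adjoint state. For $y<0$, let $\nu_+(y)$ and $\nu_-(y)$ be the integrals of $e^{-|z-y|}$ against $\bar\nu$ over $z>y$ and $z<y$. Define $m_\pm$ likewise. Then $N=\frac12(m_++m_-)$, and \eqref{eq:first} reads $f(U)\psi=\frac k2(m_-\nu_++m_+\nu_-)$. The estimate of $\nu$ gives $\nu_\pm\ge C^{-1}\kappa(1-U)$, where for $\nu_+$ and $y\ge-1$ we use the atom $U_*\asymp\kappa$. Therefore $kN+2\nu\psi\le CU\psi/\kappa$.

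On the other hand $2U-1+kP\ge U/(2\kappa^2)$. This is clear for small $k$, and for large $k$ it follows from $kP\ge(1+k)U-1$. By \eqref{eq:adj2}, $\psi''<0$ wherever $\psi'/\psi>C\kappa$, and there $(\psi'/\psi)'\le-(\psi'/\psi)^2$. If this happened at one point, $\psi'/\psi$ would blow up at a finite distance to the left of it. Hence $\psi'\le C\kappa\psi$.
\end{proof}

\section{Existence of solutions}\label{app:ex}

Let $u_0$ be supported in $B_R$. Consider the closed convex set of functions $\tilde u\in C([0,1];L^1)$ with $0\le\tilde u\le1$ and support in $B_{R+k/2}$. To $\tilde u$ we associate the solution $u$ of \eqref{eq:char} with $p=K\star\tilde u$, along the flow of $-k\nabla p$. It takes values in $[0,1]$ and has support in the same ball.

The pressures are uniformly Lipschitz in $x$ and the velocities are uniformly log-Lipschitz. So the flows and their inverses are equicontinuous and depend continuously on $\tilde u$, and they distort volumes by a factor of at most $e^k$. If $u_0$ is continuous, the Arzel\`a--Ascoli theorem shows that the map $\tilde u\mapsto u$ is continuous with relatively compact range. The dependence of $u$ on $u_0$ is Lipschitz in $L^1$, uniformly in $\tilde u$, so the same is true for every $u_0$ by approximation. Schauder's theorem gives a solution on $[0,1]$, and we iterate. If $u_0$ is radial, the argument can be carried out among radial functions.

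\end{document}
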